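\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\full[1]{[\![#1]\!]}
\newcommand\cP{\mathcal P}
\newcommand\cA{\mathcal A}
\newcommand\cI{\mathcal I}
\DeclareMathOperator\rist{Rist}
\DeclareMathOperator\sgn{sgn}

\begin{document}
\title{On Commensurating Actions of Topological Full Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the commensurating actions of the derived subgroup $G$
  of the topological full group of an infinite minimal subshift. These
  groups are finitely generated, simple and amenable.

  We show that the Schreier graphs of $G$ with more than one end are
  exactly the orbits of closed sets of sequences that agree on a
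  half-line, and that they have two or three ends. This describes all
  cardinal-definite functions on $G$ up to bounded error.

  We deduce that $G$ never has Property PW, that is, it has no
  metrically proper action on a CAT(0) cube complex. This answers a
  question of Cornulier. More generally, the topological full group of
  a minimal homeomorphism of the Cantor set has Property PW if and only
  if the homeomorphism is an odometer.
\end{abstract}
\maketitle

\section{Introduction}
Topological full groups were studied by Thierry Giordano, Ian Putnam
and Christian Skau~\cite{gps} as invariants of minimal homeomorphisms
of the Cantor set, and have since become a source of examples in group
theory. Hiroki Matui~\cite{matui} showed that the derived subgroup $G$
of the full group of an infinite minimal subshift is simple and
finitely generated. Kate Juschenko and Nicolas Monod~\cite{jm} proved
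that it is amenable, which gave the first infinite groups with these
three properties. A related construction led Volodymyr
Nekrashevych~\cite{nek} to simple groups of intermediate growth.

The proof of amenability uses the action of $G$ on an orbit of the
shift. Such an orbit is a copy of $\Z$, and an element of $G$ changes a
half-line only by a finite set. One says that the half-line is
\emph{commensurated}. By a construction of Michah Sageev~\cite{sageev},
commensurated sets amount to actions on CAT(0) cube complexes, possibly
of infinite dimension. They also correspond to ends of Schreier graphs.

A group has \emph{Property PW} if it has a metrically proper action on
a CAT(0) cube complex. Thompson's group $V$, which is the full group of
a one-sided shift, has this property~\cite{farley}. Yves
Cornulier~\cite[Section~2]{cornulier} raised the question of whether $G$
has it. The usual obstructions do not apply: $G$ is amenable, it has
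unbounded actions on cube complexes, and it has no distorted infinite
cyclic subgroups (see~\cite{haglund} for this last obstruction).

The closest earlier work is by Nicol\'as Matte Bon, Volodymyr
Nekrashevych and Tianyi Zheng~\cite{mnz}. For a finitely generated
branch group with finite groups of germs, they show that every faithful
Schreier graph with several ends is a finite cover of the orbit of a
boundary point. They conclude that finitely generated contracting
self-replicating regular branch groups, such as the Grigorchuk group, do
not have Property PW. Since the Grigorchuk group embeds in the full
group of a suitable minimal subshift~\cite{mb:growth}, this answers
Cornulier's question for certain particular subshifts.

We answer it for all of them: \emph{the group $G$ does not have
Property PW, whatever the infinite minimal subshift}
(Theorem~\ref{thm:pw}). It follows that odometers are the only minimal
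Cantor systems whose full group has Property PW
(Corollary~\ref{cor:odometer}).

The proof goes through a complete list of the commensurating actions of
$G$ (Theorem~\ref{thm:class}). In contrast with the branch case, orbits
of points are not enough. Call a non-empty closed subset $C$ of the
subshift \emph{asymptotic} if all its points agree on a common
half-line. The shifts of $C$ in one direction become arbitrarily small,
so a given element of $G$ moves almost all of them rigidly, and they
form a commensurated subset of the $G$-orbit of $C$. We prove that
\emph{the orbits of asymptotic sets are the only Schreier graphs of $G$
with more than one end, and each of them has two or three ends}
(Corollary~\ref{cor:ends}).

Some of these actions are known. For a Sturmian subshift $G$ is a group
of interval exchanges, and the orbit of an asymptotic pair yields the
count of discontinuities studied in~\cite{dfg,cornulier:piecewise}.
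From~\cite{mnz} we take a lemma on direct products, and the idea of
applying it to rigid stabilizers. In our setting the products of rigid
stabilizers of proper subsets have infinite index and are not normal,
and the main work is to compare the information given by different such
products. The description of a subgroup of a full group through the
rigid stabilizers it contains appears also in Matte Bon's classification
of confined subgroups~\cite{mb:rigidity}.

Section~\ref{sec:full} collects what we need about full groups and
their rigid stabilizers. In Section~\ref{sec:comm} we recall the
language of commensurating actions and construct those attached to
asymptotic sets. In Section~\ref{sec:schreier} we show that there are
no others. In Section~\ref{sec:pw} we combine this with a lemma on
periods of words to find, for any given action, infinitely many elements
of bounded displacement.

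\subsection{Notation}
Groups act on the left, and $H'$ is the derived subgroup of $H$. A
\emph{partition} of a Cantor set is a finite partition into non-empty
clopen sets, called its \emph{pieces}. Two sets are \emph{almost equal}
if their symmetric difference $A\triangle B$ is finite.

For a finite alphabet $\Sigma$, the shift on $\Sigma^\Z$ is given by
$(\varphi x)_j=x_{j+1}$. Diameters are taken in the usual metric, in
which two sequences are close when they agree on a long interval
$[-n,n]$. A word $w_a\dots w_b$ has \emph{period} $p\ge1$ if
$w_j=w_{j+p}$ whenever $a\le j\le b-p$.

\section{Topological Full Groups}\label{sec:full}
Let $\varphi$ be a minimal homeomorphism of a Cantor set $X$, and fix a
$\varphi$-invariant probability measure $\mu$. Since all orbits are
infinite, $\mu$ has no atoms, so sets of small diameter have uniformly
small measure.

\begin{defn}
  The \emph{topological full group} $\full\varphi$ is the group of
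  homeomorphisms $g$ of $X$ of the form $g(x)=\varphi^{k_g(x)}(x)$, with
  $k_g:X\to\Z$ continuous. We write $G=\full\varphi'$.

  The \emph{support} of $g$ is the clopen set $\{k_g\neq0\}$. The
  \emph{rigid stabilizer} $\rist(V)$ of a clopen set $V$ is the subgroup
  of elements of $G$ with support in $V$.
\end{defn}

The group $\full\varphi$ preserves $\mu$. Suppose $U$ is a non-empty
clopen set and $\varphi^{n_1}U,\dots,\varphi^{n_r}U$ are pairwise
disjoint. Permuting these sets by powers of $\varphi$ embeds the
symmetric group of degree $r$ in $\full\varphi$. By \emph{transpositions}
and \emph{$3$-cycles} with \emph{base} $U$ we mean the images of the
permutations of the same name. Let $K^0(\varphi)$ be the quotient of
$C(X,\Z)$ by the functions of the form $f-f\circ\varphi$. We use the
following known results.

\begin{thm}[\cite{gps,matui,jm}]\label{thm:known}
  \begin{enumerate}
  \item The group $G$ is infinite, simple and amenable. It is finitely
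    generated if $\varphi$ is conjugate to a subshift.
  \item The \emph{index} $I(g)=\int k_g\,d\mu$ is a homomorphism from
    $\full\varphi$ onto $\Z$, and its kernel is generated by
    transpositions.
  \item There is a surjective homomorphism
    $\sgn:\ker I\to K^0(\varphi)\otimes\Z/2\Z$ that sends a
    transposition with base $U$ to the class of $1_U$. Its kernel is $G$.
  \end{enumerate}
\end{thm}

From now until Subsection~\ref{subs:odometer}, $X\subset\Sigma^\Z$ is an
infinite minimal subshift and $\varphi$ is the shift.

\begin{lem}\label{lem:rist}
  \begin{enumerate}
  \item For every non-empty clopen set $V$, the group $\rist(V)$ is
    infinite, simple, amenable and finitely generated.
  \item For every closed set $C\neq X$ and every $n\in\Z$, some element
    of $G$ agrees with $\varphi^n$ on $C$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $\varphi_V$ be the first return map to $V$. It is minimal, and it
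  is conjugate to a subshift: recode $X$ so that membership in $V$
  depends only on $x_0$, and cut each point of $V$ into return words.
  The group $\full{\varphi_V}$ consists of the elements of
  $\full\varphi$ with support in $V$.

  Extension by zero induces an isomorphism
  $K^0(\varphi_V)\to K^0(\varphi)$, whose inverse sums a function along
  the orbit until the next return to $V$. We have $I(\varphi_V)=1$ by
  Kac's formula. A transposition for $\varphi_V$ with base $U$ is a
  product of transpositions for $\varphi$ whose bases partition $U$.
  Hence the maps $I$ and $\sgn$ of $\varphi$ restrict to those of
  $\varphi_V$. By Theorem~\ref{thm:known},
  \[\rist(V)=\full{\varphi_V}'\qquad\text{and}\qquad
    \full\varphi=G\,\full{\varphi_V}.\]
  The first equality gives~(1). For~(2), choose $V$ disjoint from $C$
  and write $\varphi^n=gh$ with $g\in G$ and $h\in\full{\varphi_V}$.
\end{proof}

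\begin{lem}\label{lem:generate}
  If the clopen sets $V$ and $W$ intersect, then $\rist(V)$ and
  $\rist(W)$ generate $\rist(V\cup W)$.
\end{lem}
\begin{proof}
  A $3$-cycle is a commutator of transpositions, and a conjugate of a
  $3$-cycle is a product of $3$-cycles with disjoint supports. So the
  $3$-cycles supported in $V\cup W$ generate a non-trivial normal
  subgroup of $\rist(V\cup W)$, which is the whole group by simplicity.

  Consider such a $3$-cycle, permuting $\varphi^{n_1}U$,
  $\varphi^{n_2}U$ and $\varphi^{n_3}U$. For $x\in U$, minimality gives
  two further integers $n_4,n_5$ with $\varphi^{n_4}x$ and
  $\varphi^{n_5}x$ in $V\cap W$. After cutting $U$ into small pieces and
  treating each separately, we may therefore assume that the five sets
  $\varphi^{n_i}U$ are disjoint, that the last two lie in $V\cap W$, and
  that each of the first three lies in $V$ or in $W$. The cycles
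  $(i\,4\,5)$ for $i=1,2,3$ then belong to $\rist(V)\cup\rist(W)$. They
  generate the alternating group of degree $5$, which contains
  $(1\,2\,3)$.
\end{proof}

\section{Commensurating Actions}\label{sec:comm}
\begin{defn}
  Let a group $H$ act on a set $\Omega$. A subset $A\subset\Omega$ is
  \emph{commensurated} if $\nu_A(h)=|hA\triangle A|$ is finite for all
  $h\in H$. The functions $\nu_A$ obtained in this way are called
  \emph{cardinal-definite}.

  The group $H$ has \emph{Property PW} if some cardinal-definite
  function $\nu$ is proper, meaning that $\{h:\nu(h)\le K\}$ is finite
  for all $K$.
\end{defn}

If $H$ acts on a CAT(0) cube complex with a vertex $v$, then the set of
half-spaces containing $v$ is commensurated, and the associated function
is twice the combinatorial distance from $v$ to $hv$. Conversely every
proper cardinal-definite function gives a metrically proper action on a
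CAT(0) cube complex; see~\cite{cornulier}. Property PW clearly passes to
subgroups.

Suppose that $H$ is generated by a finite symmetric set $S$. Say that an
orbit is \emph{split} by $A$ if it meets both $A$ and
$\Omega\setminus A$. We shall use the following elementary remarks.
\begin{itemize}
\item A commensurated set $A$ splits only finitely many orbits, since
  each split orbit meets the finite set
  $\bigcup_{s\in S}(sA\triangle A)$.
\item We have $\nu_{\Omega\setminus A}=\nu_A$ and
  $\nu_{A\cup B}\le\nu_A+\nu_B$. If $A$ and $B$ are almost equal, then
  $\nu_A-\nu_B$ is bounded.
\item If $\Omega$ is transitive, the commensurated sets are the sets
  with finite boundary in the Schreier graph. Up to almost equality they
  form a Boolean algebra, and the graph has $e<\infty$ ends exactly when
  this algebra has $2^e$ elements.
\end{itemize}

The next lemma is a special case of the theorem on direct products
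in~\cite[Section~3]{mnz}. We include the short proof of this case.

\begin{lem}[Matte Bon--Nekrashevych--Zheng]\label{lem:product}
  Let $H_1,H_2$ be infinite, simple, amenable, finitely generated
  groups. Let $O$ be a transitive $(H_1\times H_2)$-set on which both
  factors act non-trivially. Then $O$ is infinite, and every
  commensurated subset of $O$ is finite or cofinite.
\end{lem}
\begin{proof}
  The group $H_2$ permutes the $H_1$-orbits transitively. So none of
  them is a point, and all are infinite, because $H_1$ has no proper
  subgroup of finite index.

  Suppose $A\subset O$ is commensurated, infinite and coinfinite. If
  $A$ met one $H_1$-orbit in a finite set, it would meet all of them in
  finite sets, being commensurated by $H_2$. Every $H_1$-orbit meeting
  $A$ would then be split, and $A$ would be finite. The same applies to
  $O\setminus A$. Hence all $H_1$-orbits are split, and there are
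  finitely many of them. As $H_2$ has no proper subgroup of finite
  index, $H_1$ is transitive. By symmetry so is $H_2$.

  All points therefore have the same stabilizer in $H_1$. It is normal,
  hence trivial, so $H_1$ has more than one end. By Stallings'
  theorem~\cite{stallings} a finitely generated amenable group with more
  than one end is virtually cyclic, which $H_1$ is not.
\end{proof}

\subsection{Asymptotic Sets}
We now let $G$ act on the set of all closed subsets of $X$.

\begin{defn}
  A non-empty closed set $C\subset X$ is \emph{forward asymptotic} if
  there is $N\in\Z$ such that all points of $C$ agree on $[N,\infty)$.
  Equivalently, the diameter of $\varphi^nC$ tends to $0$ as
  $n\to+\infty$. The family $\{\varphi^nC:n\ge0\}$ is then called a
  \emph{forward ray}.

  \emph{Backward asymptotic} sets and \emph{backward rays}
  $\{\varphi^{-n}C:n\ge0\}$ are defined in the same way, using
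  $(-\infty,N]$. A set is \emph{asymptotic} if it is forward or backward
  asymptotic.
\end{defn}

A point is asymptotic in both directions. It is classical that every
infinite subshift also contains asymptotic sets with two elements. In a
Sturmian subshift the two codings of a discontinuity point differ in only
two coordinates, and so form a set that is asymptotic in both directions.

\begin{prop}\label{prop:ray}
  Let $C$ be forward asymptotic. Then:
  \begin{enumerate}
  \item $C$ meets every $\varphi$-orbit at most once. In particular, an
    element of $G$ that preserves $C$ fixes it pointwise.
  \item The forward asymptotic sets in the orbit $GC$ are exactly the
    sets $\varphi^nC$ for $n\in\Z$, and these are pairwise distinct.
  \item The forward ray of $C$ is a commensurated subset of $GC$ that is
    infinite and coinfinite.
  \end{enumerate}
  The analogous statements hold for backward asymptotic sets.
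\end{prop}
\begin{proof}
  Write $x\sim y$ if $x$ and $y$ agree on some half-line $[N,\infty)$. If
  $x\sim\varphi^kx$ with $k\neq0$, then $x$ has a periodic tail, so $X$
  contains a periodic point. This is impossible, and~(1) follows.

  By~(1) the sets $\varphi^nC$ are pairwise disjoint, and by
  Lemma~\ref{lem:rist}(2) they lie in $GC$. If $gC$ is forward
  asymptotic and $x,y\in C$, then
  \[\varphi^{k_g(x)}x=gx\sim gy=\varphi^{k_g(y)}y\sim\varphi^{k_g(y)}x.\]
  So $k_g$ is constant on $C$, which proves~(2).

  For any $g\in G$ the function $k_g$ is bounded, and is constant on
  $\varphi^nC$ for all large $n$. Thus $g$ and $g^{-1}$ map all but
  finitely many members of the ray into the ray. Together with~(2) this
  proves~(3).
\end{proof}

\section{Schreier Graphs}\label{sec:schreier}
In this section we show that rays account for all commensurating actions
of $G$.

\begin{thm}\label{thm:class}
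  Let $\Omega$ be a transitive $G$-set, and let $A\subset\Omega$ be
  commensurated, infinite and coinfinite. Then $\Omega$ is isomorphic to
  the orbit of an asymptotic set. Under this isomorphism, $A$ or its
  complement is almost equal to a ray, or to the union of a forward ray
  and a backward ray.
\end{thm}

We fix $\Omega$ and $A$ as in the statement. The proof takes up the next
two subsections: we first study which rigid stabilizers move a point of
$\Omega$, and then use them to attach to that point a closed subset of
$X$.

\subsection{Active Sets}
\begin{defn}
  A clopen set $V\subset X$ is \emph{active} at $\omega\in\Omega$ if
  $\rist(V)$ does not fix $\omega$, and \emph{inactive} otherwise. An
  \emph{active pair} at $\omega$ is an unordered pair of disjoint active
  sets.

  For a partition $\cP$, let $\Lambda(\omega,\cP)$ be the graph with
  vertex set $\cP$ in which distinct pieces $B,B'$ are joined when
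  $B\cup B'$ is active at $\omega$. We identify an edge with the union
  of its two pieces.
\end{defn}

The set $X$ is active at every point, a clopen set containing an active
set is active, and $V$ is active at $\omega$ if and only if $gV$ is
active at $g\omega$. By Lemma~\ref{lem:generate},
\begin{equation}\label{eq:union}
  \text{the union of two intersecting inactive sets is inactive.}
\end{equation}

\begin{lem}\label{lem:graph}
  \begin{enumerate}
  \item If $\{B,B'\}$ is an edge of $\Lambda(\omega,\cP)$, then every
    other piece is joined to $B$ or to $B'$.
  \item Every active union of at least two pieces contains an edge.
  \end{enumerate}
\end{lem}
\begin{proof}
  If $B\cup Z$ and $B'\cup Z$ are inactive, then so is $B\cup B'\cup Z$
  by~\eqref{eq:union}, and hence so is $B\cup B'$. This proves~(1).
  Similarly, if $B_0\cup B_1,\dots,B_0\cup B_r$ are inactive, then so is
  their union. This proves~(2).
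\end{proof}

For an active pair $\{V,V'\}$ at $\omega$, put
\[O(\omega;V,V')=\big(\rist(V)\times\rist(V')\big)\,\omega.\]
By Lemmas~\ref{lem:rist} and~\ref{lem:product} this orbit is infinite,
and exactly one of the sets $A$ and $\Omega\setminus A$ contains all but
finitely many of its points. We call that set the \emph{side} of the pair
at $\omega$.

\begin{prop}\label{prop:side}
  All active pairs, at all points of $\Omega$, have the same side.
\end{prop}
\begin{proof}
  First fix $\omega$. Two active pairs $\{V,V'\}$ and $\{V,V''\}$ with a
  common member have the same side, because their orbits are infinite
  subsets of $O(\omega;V,V'\cup V'')$. So the side does not change when
  the members of an active pair are replaced one at a time.

  Let $\{V_1,V_2\}$ and $\{V_3,V_4\}$ be active pairs. Choose a partition
  $\cP$ with at least twelve pieces, such that each $V_i$ is a union of
  at least two pieces. By Lemma~\ref{lem:graph}(2) we may replace each
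  $V_i$ by an edge $e_i\subset V_i$. Choose distinct pieces
  $Z_1,\dots,Z_4$ that belong to none of these edges. By
  Lemma~\ref{lem:graph}(1) we may next replace each $e_i$ by an edge
  $f_i=\{B_i,Z_i\}$, where $B_i$ is an end of $e_i$. Since $B_3\neq B_4$,
  there is $j\in\{3,4\}$ with $B_j\neq B_1$. Then $\{f_1,f_j\}$ is an
  active pair, and it shares a member with both $\{f_1,f_2\}$ and
  $\{f_3,f_4\}$. Hence the side depends only on $\omega$.

  Finally $O(g\omega;gV,gV')=g\,O(\omega;V,V')$, and $gA$ is almost equal
  to $A$. So the side is the same at $\omega$ and at $g\omega$.
\end{proof}

Replacing $A$ by its complement if necessary, we assume from now on that
\begin{equation}\label{eq:finite}
  A\cap O(\omega;V,V')\text{ is finite for every active pair $\{V,V'\}$
  at every $\omega$.}
\end{equation}
This holds vacuously if there are no active pairs.

\begin{lem}\label{lem:local}
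  Let $\cP$ be a partition with at least four pieces. For all but
  finitely many $a\in A$ there is a piece $B$ such that $X\setminus B$ is
  inactive at $a$.
\end{lem}
\begin{proof}
  Fix disjoint non-empty clopen sets $V,V'$. If they form an active pair
  at $a\in A$, then by~\eqref{eq:finite} the orbit $O(a;V,V')$ is split
  and contains finitely many points of $A$. The finitely generated group
  $\rist(V)\times\rist(V')$ has finitely many split orbits. So
  $\{V,V'\}$ is an active pair at only finitely many points of $A$.

  It follows that, for all but finitely many $a\in A$, the graph
  $\Lambda(a,\cP)$ has no two disjoint edges. Its edges then form a
  triangle or have a common vertex. By Lemma~\ref{lem:graph} the graph
  has an edge and has no isolated vertex. Since there are at least four
  vertices, the triangle is excluded. Let $B$ be a vertex common to all
  edges. Then $X\setminus B$ contains no edge, so it is inactive by
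  Lemma~\ref{lem:graph}(2).
\end{proof}

\subsection{The Closed Set of a Point}
For $\omega\in\Omega$, let $\cI(\omega)$ be the family of clopen sets
that are inactive at $\omega$ and have measure greater than $1/2$. Any
two of them intersect, so $\cI(\omega)$ is closed under finite unions
by~\eqref{eq:union}. Define
\[C(\omega)=X\setminus\bigcup_{V\in\cI(\omega)}V.\]
Since $G$ preserves $\mu$, we have $C(g\omega)=gC(\omega)$ for all
$g\in G$.

\begin{lem}\label{lem:closed}
  \begin{enumerate}
  \item For every $\delta>0$, there are only finitely many $a\in A$ such
    that $C(a)$ has diameter greater than $\delta$.
  \item For every $\omega$, the closed sets $\varphi^nC(\omega)$,
    $n\in\Z$, are non-empty and pairwise distinct.
  \item An element of $G$ that fixes $C(\omega)$ pointwise fixes
    $\omega$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Apply Lemma~\ref{lem:local} to a partition whose pieces have diameter
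  at most $\delta$ and measure less than $1/4$. If $X\setminus B$ is
  inactive at $a$, then $C(a)\subset B$. This proves~(1).

  If $C(\omega)$ were empty, compactness would give $X\in\cI(\omega)$,
  but $X$ is active. The number $\mu(C(\omega))$ does not depend on
  $\omega$, so it is $0$ by~(1), since $A$ is infinite. If
  $\varphi^kC(\omega)=C(\omega)$ with $k\ge1$, then $k$ shifts of
  $C(\omega)$ cover $X$ by minimality, which is impossible for a null
  set. This proves~(2).

  If $g$ fixes $C(\omega)$ pointwise, its support is a compact set
  covered by the non-empty family $\cI(\omega)$. So $g\in\rist(V)$ for
  some $V\in\cI(\omega)$, and~(3) follows.
\end{proof}

Put $\cA=\{C(a):a\in A\}$, and
\[\cA^\pm=\{C\in\cA:\varphi^{\pm n}C\in\cA\text{ for all }n\ge0\}.\]
By parts~(1) and~(2) of Lemma~\ref{lem:closed}, the members of $\cA^+$ are
forward asymptotic and those of $\cA^-$ are backward asymptotic.

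\begin{lem}\label{lem:escape}
  The set $\cA\setminus(\cA^+\cup\cA^-)$ is finite.
\end{lem}
\begin{proof}
  Fix a partition with at least two pieces. For each piece $B$,
  Lemma~\ref{lem:rist}(2) gives elements $t_B^+,t_B^-\in G$ that agree on
  $B$ with $\varphi$ and $\varphi^{-1}$ respectively. For all but
  finitely many $a\in A$, the set $C(a)$ lies in a piece $B$, by
  Lemma~\ref{lem:closed}(1), and both points $t_B^\pm a$ lie in $A$,
  because $A$ is commensurated. For such $a$ we have
  $\varphi^{\pm1}C(a)=C(t_B^\pm a)\in\cA$.

  So there is a finite set $\cA_0\subset\cA$ with $\varphi^{\pm1}C\in\cA$
  for all $C\in\cA\setminus\cA_0$. If $C\in\cA$ lies in neither $\cA^+$
  nor $\cA^-$, then $\varphi^iC\in\cA_0$ and $\varphi^{-j}C\in\cA_0$ for
  some $i,j\ge0$. By Lemma~\ref{lem:closed}(2) these two members of
  $\cA_0$ determine $i+j$. This leaves finitely many possibilities for
  $C$.
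\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
  We first check that some $C(a)$ is asymptotic. If $\cA$ is infinite,
  this follows from Lemma~\ref{lem:escape}. If $\cA$ is finite, one of
  its members equals $C(a)$ for infinitely many $a\in A$, and is then a
  point by Lemma~\ref{lem:closed}(1).

  For such an $a$, Proposition~\ref{prop:ray}(1) and
  Lemma~\ref{lem:closed}(3) show that the stabilizer of $C(a)$ fixes $a$.
  Hence the equivariant map $\omega\mapsto C(\omega)$ is a bijection from
  $\Omega$ to the orbit of $C(a)$. It carries $A$ to $\cA$, which is
  therefore infinite, and is almost equal to $\cA^+\cup\cA^-$.

  By Proposition~\ref{prop:ray}(2), each of $\cA^+$ and $\cA^-$ is
  contained in a single $\varphi$-orbit of closed sets. So $\cA^+$ is
  empty, a forward ray or a whole $\varphi$-orbit, and similarly for
  $\cA^-$. If one of them is a whole $\varphi$-orbit, it is contained in
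  the other, and the two are equal. In every case $\cA^+\cup\cA^-$ is a
  ray or the union of a forward ray and a backward ray.
\end{proof}

\subsection{Ends and Cardinal-Definite Functions}
\begin{cor}\label{cor:ends}
  A Schreier graph of $G$ has more than one end if and only if it is the
  orbit of an asymptotic set $C$. It has three ends if $C$ is not a point
  and the orbit contains both a forward and a backward asymptotic set.
  Otherwise it has two ends.
\end{cor}
\begin{proof}
  The first statement follows from Theorem~\ref{thm:class} and
  Proposition~\ref{prop:ray}(3). By Proposition~\ref{prop:ray}(2), two
  rays of the same direction in $GC$ are almost equal, while a forward
  and a backward ray have finite intersection. By
  Theorem~\ref{thm:class} the rays generate the Boolean algebra of
  commensurated sets up to almost equality. So there are two ends if only
  one direction occurs. If both occur, there are two or three ends
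  according to whether the union of the two rays is cofinite or not.

  If $C$ is a point, then $GC$ is its $\varphi$-orbit, and the union is
  cofinite. Otherwise take distinct $x,y\in C$ and a clopen set $V$
  containing $x$ but not $y$. Some $3$-cycle in $\rist(V)$ moves $x$, and
  hence moves $C$. As $\rist(V)$ is infinite and simple, the
  $\rist(V)$-orbit of $C$ is infinite. All its members contain $y$,
  whereas the members of a ray are pairwise disjoint. So this orbit meets
  each ray at most once, and the union of two rays is not cofinite.
\end{proof}

For instance, the group $G$ of a Sturmian subshift has a Schreier graph
with three ends.

\begin{cor}\label{cor:functions}
  Every cardinal-definite function on $G$ differs by a bounded function
  from a finite sum $\nu_{A_1}+\dots+\nu_{A_r}$, where each $A_i$ is a
  ray, or the union of a forward and a backward ray in the same
  $G$-orbit. Conversely, all such sums are cardinal-definite.
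\end{cor}
\begin{proof}
  For a commensurated subset $A$ of any $G$-set, $\nu_A$ is the sum of
  the functions $\nu_{A\cap\Omega}$ over the finitely many split orbits
  $\Omega$. A term is bounded if $A\cap\Omega$ is finite or cofinite in
  $\Omega$, and Theorem~\ref{thm:class} applies to the other terms. For
  the converse, take a disjoint union of orbits.
\end{proof}

\section{Property PW}\label{sec:pw}
We can now answer Cornulier's question.

\begin{thm}\label{thm:pw}
  Let $G$ be the derived subgroup of the topological full group of an
  infinite minimal subshift. Every cardinal-definite function on $G$ is
  bounded on some infinite set of elements of order $3$. In particular,
  $G$ does not have Property PW.
\end{thm}

The elements will be $3$-cycles based on cylinders $[w]$. For such an
element to move many members of a ray off that ray, one half of $w$ must
occur many times in a short stretch of a fixed sequence. We therefore
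begin by finding words whose halves have no short periods.

\subsection{Periods of Words}
\begin{lem}\label{lem:word}
  For arbitrarily large $L$ there is a word $w=w_{-L}\dots w_L$ occurring
  in $X$ such that neither $w_{-L}\dots w_0$ nor $w_0\dots w_L$ has a
  period $\le L/4$.
\end{lem}
\begin{proof}
  Let $M\ge8$ and $x\in X$. We find such a word with $L\ge M/2$. If
  $x_{-M}\dots x_M$ is not suitable, then $x$ has a period $p\le M/4$ on
  an interval of $M+1$ positions. Extend this interval to a maximal
  interval $[a,b]$ on which $x$ has period $p$. It is finite, because $x$
  has no periodic tail, and
  \begin{equation}\label{eq:break}
    x_{a-1}\neq x_{a-1+p},\qquad x_{b+1}\neq x_{b+1-p}.
  \end{equation}
  Let $\ell=b-a+1>4p$ and $L=\lceil(\ell+1)/2\rceil$, so that
  $2L-2\le\ell\le2L-1$, $L\ge M/2$ and $p<L/2$. Let $w$ be the word read
  in $x$ on $[a-1,a-1+2L]$.

  The right half of $w$ contains the position $b+1$ and at least $L-1$
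  positions immediately before it, all of which lie in $[a,b]$. Suppose
  this half has a period $q\le L/4$. Then $p+q\le L-1$, and so
  \[x_{b+1}=x_{b+1-q}=x_{b+1-q-p}=x_{b+1-p},\]
  contradicting~\eqref{eq:break}. The left half consists of the position
  $a-1$ followed by $L$ positions of $[a,b]$, and the symmetric argument
  applies to it.
\end{proof}

Let $w$ be such a word, with $L\ge12$, and let
\[U=\{x\in X:x_j=w_j\text{ for }-L\le j\le L\}.\]
Since $w$ has neither period $1$ nor period $2$, the sets $U$,
$\varphi U$ and $\varphi^2U$ are disjoint. Let $g_w\in G$ be the
$3$-cycle that acts as $\varphi$ on $U\cup\varphi U$ and as
$\varphi^{-2}$ on $\varphi^2U$.

Call a forward ray \emph{normalized} if the points of its first member
agree on $[0,\infty)$, and a backward ray \emph{normalized} if the points
of its first member agree on $(-\infty,0]$. Every ray is almost equal to a
normalized one.

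\begin{prop}\label{prop:bound}
  For every normalized ray $A$ and every $w$ as above,
  $\nu_A(g_w)\le42$.
\end{prop}
\begin{proof}
  It is enough to show that each $h\in\{g_w,g_w^{-1}\}$ maps at most $21$
  members of $A$ outside $A$. We have $|k_h|\le2$, and $k_h(x)$ depends
  only on the coordinates of $x$ in $[-L-2,L+2]$.

  Suppose first that $A=\{\varphi^nC:n\ge0\}$ is a forward ray, and fix
  $z\in C$. The points of $\varphi^nC$ agree on $[-n,\infty)$. So for
  $n\ge L+2$ the function $k_h$ is constant on $\varphi^nC$, and
  $h\varphi^nC\in A$. Also $h$ fixes $\varphi^nC$ unless this set meets
  $U\cup\varphi U\cup\varphi^2U$. Hence, if $h\varphi^nC\notin A$, then
  $n\in\{m,m+1,m+2\}$ for some integer $m$ with
  \begin{equation}\label{eq:meet}
    -2\le m\le L+3\qquad\text{and}\qquad\varphi^mC\cap U\neq\emptyset.
  \end{equation}
  For $m\ge0$, condition~\eqref{eq:meet} implies
  $z_m\dots z_{m+L}=w_0\dots w_L$. Two occurrences of this word are more
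  than $L/4$ apart, by the choice of $w$. As $5L/4\ge L+3$, at most five
  values $m\ge0$ satisfy~\eqref{eq:meet}. This gives at most seven values
  of $m$, and at most $21$ values of $n$.

  For a backward ray $\{\varphi^{-n}C:n\ge0\}$ the argument is the same.
  If $h\varphi^{-n}C\notin A$, then $n\le L+1$, and $\varphi^{-m}C$ meets
  $U$ for some $m\in\{n,n+1,n+2\}$. Thus $0\le m\le L+3$ and
  $z_{-m-L}\dots z_{-m}=w_{-L}\dots w_0$ for $z\in C$. There are at most
  five such $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
  Let $\nu$ be cardinal-definite. By Corollary~\ref{cor:functions} and
  the inequality $\nu_{A\cup B}\le\nu_A+\nu_B$, there are normalized rays
  $A_1,\dots,A_r$ and a constant $K$ with
  $\nu\le K+\nu_{A_1}+\dots+\nu_{A_r}$. By Proposition~\ref{prop:bound},
  $\nu(g_w)\le K+42r$ for all the words $w$ considered above. The
  elements $g_w$ have order $3$, and the measure of their support tends
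  to $0$ as $L\to\infty$. Since non-empty clopen sets have positive
  measure, Lemma~\ref{lem:word} provides infinitely many distinct $g_w$.
\end{proof}

Note that the set of elements $g_w$ depends only on the subshift, so one
infinite set serves for all cardinal-definite functions.

\subsection{Other Minimal Systems}\label{subs:odometer}
Recall that an \emph{odometer} is a minimal Cantor system that is an
inverse limit of finite cycles.

\begin{cor}\label{cor:odometer}
  Let $\varphi$ be any minimal homeomorphism of the Cantor set. The
  following are equivalent:
  \begin{enumerate}
  \item $\full\varphi$ has Property PW;
  \item $\full\varphi'$ has Property PW;
  \item $\varphi$ is an odometer.
  \end{enumerate}
\end{cor}
\begin{proof}
  Clearly (1) implies (2). The system $\varphi$ is the inverse limit of
  the minimal subshifts obtained by coding orbits with finer and finer
  partitions. If it is not an odometer, one of these subshifts $\psi$ is
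  infinite. Composing the functions $k_g$ with the factor map embeds
  $\full\psi$ in $\full\varphi$, and hence $\full\psi'$ in
  $\full\varphi'$. So (2) implies (3) by Theorem~\ref{thm:pw}.

  Let now $\varphi$ be an odometer. It has partitions
  $\cP_1,\cP_2,\dots$, each refining the previous one and with mesh
  tending to $0$, such that $\varphi$ permutes the $d_n$ pieces of
  $\cP_n$ cyclically. The elements $g$ for which $k_g$ is constant on each
  piece of $\cP_n$ form a subgroup $F_n$, and $\full\varphi$ is the
  increasing union of the $F_n$. The subset $A=\{F_n:n\ge1\}$ of
  $\bigsqcup_n\full\varphi/F_n$ is commensurated, with
  \[\nu_A(g)=2\,|\{n:g\notin F_n\}|.\]
  A half-orbit $B=\{\varphi^jx:j\ge0\}$ is also commensurated. If
  $g\in F_n$ and $k_g$ takes the value $k$, then $g$ carries at least
  $\lfloor|k|/d_n\rfloor$ points into or out of $B$. Thus a bound on
  $\nu_A(g)+\nu_B(g)$ places $g$ in a fixed $F_n$ and then bounds
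  $|k_g|$, which leaves finitely many $g$. So $\nu_A+\nu_B$ is proper,
  and (3) implies (1).
\end{proof}

We do not know whether some infinite finitely generated simple amenable
group, necessarily of a different kind, has Property PW.

\end{document}
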